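\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,yhmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{MainThm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{setup}[defn]{Hypothesis}

\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}\newcommand{\sL}{\mathscr L}
\newcommand{\bX}{\mathbf X}\newcommand{\G}{\mathbb G}
\newcommand{\X}{\mathbb X}
\newcommand{\fg}{\mathfrak g}\newcommand{\fm}{\mathfrak m}
\newcommand{\fb}{\mathfrak b^\circ}
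\newcommand{\oR}{\overline{\cR}}
\newcommand{\wD}{\wideparen{\cD}}
\newcommand{\wU}{\wideparen{U}}
\newcommand{\wotimes}{\mathbin{\wideparen{\otimes}}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\be}{\begin{enumerate}[(a)]}
\newcommand{\ee}{\end{enumerate}}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\let\leq=\leqslant
\let\geq=\geqslant

\begin{document}

\title[Equivariant localisation on rigid analytic flag varieties]
{A short proof of equivariant localisation on rigid analytic flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Ardakov's Beilinson-Bernstein theorem for admissible
locally analytic representations, for every prime $p$ and every complete
coefficient field. It is deduced from the algebraic theorem by means of Serre
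vanishing on projective space.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$, a finite extension $L$ of $\mathbb Q_p$ and a complete
non-archimedean field $K$ containing $L$. By the work of Schneider and
Teitelbaum \cite{ST02,ST03}, the admissible locally analytic
$K$-representations of a locally $L$-analytic group $G$ are the duals of the
\emph{coadmissible} modules over its distribution algebra $D(G,K)$. When $G$ is
semisimple, one would like to describe these modules geometrically, as
Beilinson and Bernstein \cite{BB} did for modules over the Lie algebra $\fg$.

Ardakov \cite{Ard} found such a description. For a compact open subgroup $H$ of
$G$ and an $H$-stable affinoid $V$ in the rigid analytic flag variety $\bX$, he
completes $\cD(V)\rtimes H$ to a Fr\'echet algebra $\wD(V,H)$, and $U(\fg)\rtimes
H$ to a Fr\'echet algebra $\wU(\fg,H)$. An equivariant $\cD$-module on $\bX$ is
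called \emph{coadmissible} if it comes locally from coadmissible modules over
the algebras $\wD(V,H)$. His proof that these sheaves classify representations
passes through analogues of the theorems of Tate and Kiehl on affinoids, a
$\cD$-affinity theorem on the smooth formal model of $\bX$, and a computation of
global sections that uses an integral model of the group.

We replace all of this by one descent statement. Let $Y$ be either an affinoid
in $\bX$, or $\bX$ itself. A \emph{standard covering} $\{V_i\}$ of $Y$ is
pulled back from the usual affinoid covering of a projective space (Definition
\ref{Std}), and every admissible covering is refined by one. Write
$V_I=\bigcap_{i\in I}V_i$. Let $\cC(Y,H)$ be the category of coadmissible
$\wD(Y,H)$-modules if $Y$ is affinoid, and of coadmissible $\wU(\fg,H)$-modules
with trivial infinitesimal central character if $Y=\bX$.

\begin{MainThm}\label{Descent}
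Suppose that $H$ stabilises each member of a standard covering $\{V_i\}$ of
$Y$. Then completed base change is an equivalence from $\cC(Y,H)$ to the
category of families $(M_I)$ of coadmissible $\wD(V_I,H)$-modules that are
compatible with completed base change. A quasi-inverse is $\check H^0$, with
the topology induced from $\prod_i M_i$.
\end{MainThm}

The main result of \cite{Ard} follows quickly from this.

\begin{MainThm}[Ardakov]\label{Main}
Let $\G$ be an affine algebraic group over $L$ whose base change $\G_K$ is
connected and split semisimple, let $\bX$ be the rigid analytic flag variety of
$\G_K$, and let $G\subseteq\G(L)$ be an open subgroup. The category of
admissible locally $L$-analytic $K$-representations of $G$ with trivial
infinitesimal central character is anti-equivalent to the category
$\cC_{\bX/G}$ of coadmissible $G$-equivariant $\cD$-modules on $\bX$.
\end{MainThm}

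We also prove the stronger form given in \cite[\S6.4]{Ard}, where $G$ is any
$p$-adic Lie group mapping continuously to $\G(K)$: this is Theorem
\ref{General}.

The argument runs as follows. On a standard covering, the Banach algebras that
approximate $\wD(V_I,H)$ are controlled by rings which reduce modulo $p$ to
quotients of the coordinate rings of a projective space. So Serre's theorem
makes every coherent module acyclic and globally generated after a twist by
$\sL^k$, where $\sL$ is the line bundle defining the covering. If $Y$ is
affinoid then $\sL$ is trivial, and this already gives the theorems of Tate and
Kiehl. If $Y=\bX$, the algebraic Beilinson-Bernstein theorem supplies finitely
many differential operators that undo the twist. The same operators compute
the ring of global sections, after a second use of Serre's theorem for a ring
in which functions and vector fields commute. Finally, we describe all
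Fr\'echet completions by a universal property. This makes their functoriality
evident and identifies $\wU(\fg,H)$ with $D(H,K)$ in a few lines.

Many of the ingredients have a history. Reduction modulo $p$ followed by a
Serre twist is the method of Noot-Huyghe \cite{Huy} and of Ardakov and Wadsley
\cite{AW13}, building on Berthelot \cite{Ber}. Schmidt \cite{Sch} applied it to
distribution algebras by means of crossed products. The closest work in method
is that of Huyghe, Patel, Schmidt and Strauch \cite{HPSS}, following
\cite{PSS}. They prove $\mathscr D^\dagger$-affinity for all admissible
blow-ups of the smooth model, for split groups and $K=L$, and obtain an
equivalence with a category of families of sheaves on these models. Our
standard coverings play the part of their blow-ups. Bode \cite{Bod} proves the
coadmissibility of global sections, without equivariance and for discretely
valued $K$, by a proper mapping theorem; like him, we present $\cT$ as a
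quotient of a free Lie algebroid. Undoing a twist by differential operators is
the mechanism of \cite{BB} itself. Two preliminary arguments are borrowed and
are repeated in full: Proposition \ref{Noeth} follows \cite[\S4.1]{Ard} and
\cite[1.9.14]{Abb}, and Proposition \ref{FS} follows \cite[\S4]{AW19} and
\cite[\S4.1]{Ard}.

We take only definitions from \cite{Ard}, and quote no result about completed
rings of differential operators from any source. No integral model of $\G$ is
used. The theorem of Raynaud and Gruson \cite{RG}, on which \cite{Ard} relies
when the valuation is not discrete, is needed only in a special case that we
prove with Gr\"obner bases. We do not revisit the results of \cite{Ard} about
smooth rigid spaces other than $\bX$. Two conventions concerning the statement
are recorded in Remark \ref{Convention} and at the start of \S\ref{Dist}.

In what follows, $\cR$ is the valuation ring of $K$ and $\oR=\cR/p\cR$. An
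$\cR$-module $F$ is \emph{complete} if it is $p$-adically complete and
separated. We write $F/p$ for $F/pF$ and $F_K$ for $F[1/p]$. Modules are left
modules unless we say otherwise.

\section{Algebraic background}

\subsection{Coadmissible modules}\label{Coad}
We recall some facts from \cite[\S3]{ST03}, whose proofs apply over any $K$. An
algebra $B=\varprojlim B_n$ is \emph{Fr\'echet-Stein} if the $B_n$ are left
Noetherian Banach algebras, and each map $B_{n+1}\to B_n$ has dense image and
makes $B_n$ a flat right $B_{n+1}$-module. A \emph{coadmissible} module is the
limit $M$ of a tower of finitely generated $B_n$-modules $M_n$ with
$B_n\otimes_{B_{n+1}}M_{n+1}=M_n$. One has $M_n=B_n\otimes_BM$, so coadmissible
modules are equivalent to such towers. They carry canonical Fr\'echet
topologies, for which all $B$-linear maps are continuous, and these notions do
not depend on the presentation of $B$.

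Let $B\to C$ be a continuous homomorphism of Fr\'echet-Stein algebras. If $C$
is free of finite rank over $B$, then a $C$-module is coadmissible over $C$ if
and only if it is coadmissible over $B$ \cite[Lemma 3.8]{ST03}. In general we
put $C\wotimes_BM:=\varprojlim C_n\otimes_BM$. After reindexing we have maps
$B_n\to C_n$, and $C_n\otimes_BM=C_n\otimes_{B_n}M_n$. So $C\wotimes_BM$ is
coadmissible, and this \emph{completed base change} is transitive.

\subsection{Algebras that are commutative modulo \texorpdfstring{$p$}{p}}

\begin{lem}\label{Groebner}
Let $P$ be a finitely generated commutative $\oR$-algebra, and let $N\subseteq
P^a$ be a submodule such that $P^a/N$ is flat over $\oR$. Then $N$ is finitely
generated.
\end{lem}
\begin{proof}
We may assume that $P$ is a polynomial ring. Let $\kappa$ be the residue field
of $\cR$ and let $\widetilde N$ be the image of $N$ in $P^a\otimes\kappa$. Lift
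a Gr\"obner basis of $\widetilde N$ to $g_1,\dots,g_s\in N$, and put
$N'=\sum Pg_j$. Let $W\subseteq P^a$ be the $\oR$-span of the monomials that
are not leading monomials of elements of $\widetilde N$. Let $g_j'$ be the sum
of the terms of $g_j$ with unit coefficient. The remaining coefficients of the
$g_j$ generate a nilpotent ideal $\mathfrak a$ of $\oR$. Division by the $g'_j$
gives $P^a=N'+W+\mathfrak aP^a$, and hence $P^a=N'+W$.

The monomials spanning $W$ are linearly independent in $(P^a/N)\otimes\kappa$.
As $P^a/N$ is flat over the local ring $\oR$, they are linearly independent in
$P^a/N$ \cite[Theorem 7.10]{Mat}. So $N\cap W=0$ and $N=N'$.
\end{proof}

\begin{lem}\label{Lift}
Let $C$ be a complex of complete torsion-free $\cR$-modules with $H^q(C/p)=0$.
Then $H^q(C)=0$, the map $H^{q-1}(C)\to H^{q-1}(C/p)$ is surjective, and
$H^{q+1}(C)$ is torsion-free.
\end{lem}
\begin{proof}
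A cocycle $z$ of degree $q$ can be written as $dy_0+pz_1$, and $z_1$ is again a
cocycle. Iterating gives $z=d(\sum p^jy_j)$. The other claims follow from the
long exact sequence of $0\to C\to C\to C/p\to0$.
\end{proof}

\begin{setup}\label{AC}
$\Lambda$ is a complete torsion-free $\cR$-algebra, and $\Lambda/p$ is a
finitely generated commutative $\oR$-algebra.
\end{setup}

A \emph{lattice} in a finitely generated $\Lambda_K$-module is a finitely
generated $\Lambda$-submodule that spans it over $K$. Any two lattices contain
$p$-power multiples of each other.

\begin{prop}\label{Noeth}
Assume Hypothesis \ref{AC}.
\be
\item If $F$ is a finitely generated $\Lambda$-module and $F/F'$ is a
torsion-free quotient, then $F'$ is finitely generated and $F/F'$ is complete.
\item $\Lambda_K$ is Noetherian. Any lattice makes a finitely generated
$\Lambda_K$-module into a Banach space, in which all submodules are closed and
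inherit their own lattice topology.
\ee
\end{prop}
\begin{proof}
(a) We may assume $F=\Lambda^a$. Torsion-free $\cR$-modules are flat, so $F'/p$
is the kernel of $F/p\to(F/F')/p$, and it is finitely generated by Lemma
\ref{Groebner}. Lifts of its generators generate $F'$, since $\Lambda$ is
complete and $F'$ is separated. Thus $F'$ is complete. It is closed in $F$
because $F'\cap p^jF=p^jF'$, so $F/F'$ is complete.

(b) If $F$ is a lattice in $M$ and $M'\subseteq M$ is a submodule, then
$F\cap M'$ is a lattice in $M'$ by (a), and both lattices are complete. The
same holds for right modules.
\end{proof}

\section{Equivariant differential operators on the flag variety}

Until \S\ref{Dist} we work under the following

\medskip\noindent\textbf{Standing hypothesis.}
$\G$ is a connected split semisimple group over $K$, with Lie algebra $\fg$ and
flag variety $\X$; $G$ is a $p$-adic Lie group; and $\sigma:G\to\G(K)$ is a
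continuous homomorphism.
\medskip

Put $\bX=\X^{\mathrm{rig}}$. An \emph{affinoid} will mean an admissible open
affinoid subspace of $\bX$. Let $\fm_0$ be the ideal of the centre of $U(\fg)$
that kills the trivial representation. The action of $\fg$ gives an exact
sequence of equivariant vector bundles
\[0\to\fb\to\cO\otimes\fg\to\cT\to0.\]
If $V$ is an affinoid, then comparing universal properties shows that the ring
$\cD(V)$ of differential operators of finite order is the quotient of the smash
product $\cO(V)\#U(\fg)$ by the ideal generated by $\fb(V)$.

\subsection{The algebras of level \texorpdfstring{$n$}{n}}\label{Levels}
In a faithful representation of $\G$, the series $\exp$ and $\log$ identify
neighbourhoods of $0\in\fg$ and $1\in\G^{\mathrm{rig}}$. For $h\in G$ near $1$,
put $\ell(h):=\log\sigma(h)\in\fg$.

\begin{lem}\label{Taylor}
Let $V$ be an affinoid. Every $h\in G$ sufficiently near $1$ stabilises $V$ and
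acts on $\cO(V)$ as the exponential of the derivation $\ell(h)$.
\end{lem}
\begin{proof}
Let $\mathbf B$ be a small closed polydisc about $0$ in $\fg$. The preimage of
$V$ under the map $\mathbf B\times V\to\bX$, $(x,v)\mapsto\exp(-x)v$, is a
quasi-compact open set containing $\{0\}\times V$. On the associated adic
space, quasi-compact open sets are open and closed in the compact constructible
topology, and $\{0\}\times V=\bigcap_a\,(p^a\mathbf B\times V)$. So the
preimage contains some $p^a\mathbf B\times V$. For $f\in\cO(V)$, the function
$f(\exp(-x)v)$ is therefore a convergent power series in $x\in p^a\mathbf B$
with coefficients in $\cO(V)$. By Taylor's formula along $t\mapsto\exp(tx)$, it
equals $\sum_k x^kf/k!$.
\end{proof}

In particular, as $h\to1$ its actions on $\cO(V)$, $\cT(V)$ and $\fg$ tend to
the identity in operator norm. So lattices in these spaces have open
stabilisers.

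Let $H$ be a compact open subgroup of $G$. Summing the finite $H$-orbit of a
lattice and rescaling, we obtain an $H$-stable $\cR$-Lie lattice
$\fg_0\subset\fg$, with basis $x_1,\dots,x_d$ say. Put $\fg_n=p^n\fg_0$. Choose
a descending chain $(N_n)$ of open normal subgroups of $H$, with trivial
intersection, such that $\ell(N_n)\subseteq\fg_{n+2}$.

Let $V$ be an $H$-stable affinoid, and let $\cA\subset\cO(V)$ be an \emph{affine
formal model}, that is, the image of $\cR\langle z_1,\dots,z_m\rangle$ under a
surjection from a Tate algebra onto $\cO(V)$. We only consider $n\geq2$ so large
that $\fg_n\cdot\cA\subseteq p\cA$ and Lemma \ref{Taylor} applies to all
elements of $N_n$. With $\xi_i=p^nx_i$, the $p$-adic completion of
$\cA\#U(\fg_n)$ is
\[\cA\hotimes U(\fg_n)=\Big\{\sum_\alpha a_\alpha\xi^\alpha:\ a_\alpha\in\cA,\
a_\alpha\to0\Big\}.\]
Modulo $p$ it is the polynomial ring $(\cA/p)[\xi_1,\dots,\xi_d]$, so it
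satisfies Hypothesis \ref{AC}. Inverting $p$ gives a Banach algebra $S_n(V)$
that does not depend on $\cA$. The same construction with $\cA=\cR$ gives a
Banach completion $U_n$ of $U(\fg)$, and $S_n(V)=\cO(V)\hotimes U_n$.

Let $S_n$ be $U_n$ or $S_n(V)$. By the Campbell-Hausdorff formula,
$\beta(h):=\exp\ell(h)$ defines an $H$-equivariant homomorphism $N_n\to
S_n^\times$. Conjugation by $\beta(h)$ is $\exp\ad\ell(h)$, which is the action
of $h$ by Lemma \ref{Taylor}. Hence $h\mapsto u_h:=\beta(h)^{-1}h$ is an
$H$-equivariant homomorphism from $N_n$ to the centraliser of $S_n$ in
$S_n\rtimes H$, and $S_n\rtimes N_n$ is the group ring of the $u_h$ over $S_n$.
Imposing the relations $u_h=1$ gives a Banach algebra $S_n\rtimes_{N_n}H$. As a
left or right $S_n$-module, it is free on any set of coset representatives for
$H/N_n$.

\begin{defn}
We put $A_n:=U_n\rtimes_{N_n}H$ and
\[E_n(V):=S_n(V)\rtimes_{N_n}H=\cO(V)\hotimes A_n,\qquad
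\cD_n(V):=E_n(V)/E_n(V)\fb(V).\]
\end{defn}

Here $\fb(V)$ commutes with $\cO(V)$ and is normalised by $\fg$ and $H$.
One-sided ideals of $E_n(V)$ are closed by Proposition \ref{Noeth}, so
$E_n(V)\fb(V)=\fb(V)E_n(V)$. Thus $A_n$ and $\cD_n(V)$ are Noetherian Banach
algebras, in which $U(\fg)\rtimes H$ and $\cD(V)\rtimes H$ respectively have
dense image. Note that $\fm_0$ is central in $A_n$.

\begin{prop}\label{FS}
$\varprojlim A_n$ and $\varprojlim\cD_n(V)$ are Fr\'echet-Stein.
\end{prop}
\begin{proof}
Only flatness remains, and we first treat $S_{n+1}\to S_n$. Pass from
$\fg_{n+1}$ to $\fg_n$ by dividing one basis vector at a time by $p$. Each
intermediate lattice $\mathfrak l$ has $[\fg_n,\mathfrak l]\subseteq
p\mathfrak l$, so $\cA\hotimes U(\mathfrak l)$ satisfies Hypothesis \ref{AC}.
Let $\Lambda\subset\Lambda'$ be two consecutive such rings, let $y$ be the new
basis vector, and put $B=\Lambda_K$ and $B'=\Lambda'_K$. Writing $y$ on the left
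in all monomials, we have $B=K\langle py\rangle\hotimes W$ and $B'=K\langle
y\rangle\hotimes W$ for the same Banach space $W$. The split exact sequence of
Banach spaces $0\to K\langle py,t\rangle\xrightarrow{t-y}K\langle
py,t\rangle\to K\langle y\rangle\to0$ therefore gives an exact sequence of right
$B$-modules
\[0\to B\langle t\rangle\xrightarrow{\,t-y\,}B\langle t\rangle\to B'\to0.\]
On finitely generated $B$-modules, $B\langle t\rangle\otimes_BM=M\langle
t\rangle$ is an exact functor by Proposition \ref{Noeth}. So $\Tor_1^B(B',M)$
is the kernel of $t-y$ on $M\langle t\rangle$.

Let $\sum t^km_k$ lie in this kernel, so that $ym_0=0$, $ym_k=m_{k-1}$ and
$m_k\to0$. For large $e$, the module $F=\sum_{k\leq e}\Lambda m_k$ is a lattice
in $\sum_kBm_k$, and $yF\subseteq F$ because $[y,\Lambda]\subseteq\Lambda$.
Hence $m_k=y^lm_{k+l}\to0$ as $l\to\infty$, and $m_k=0$. So $S_n$ is flat over
$S_{n+1}$.

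By base change, $S_n\rtimes_{N_{n+1}}H$ is flat over
$S_{n+1}\rtimes_{N_{n+1}}H$. The algebra $S_n\rtimes_{N_n}H$ is the direct
factor of the former that is cut out by the average of the $u_h$ over
$N_n/N_{n+1}$, a central idempotent. Finally,
$\cD_n(V)=E_n(V)\otimes_{E_{n+1}(V)}\cD_{n+1}(V)$ is flat over $\cD_{n+1}(V)$,
again by base change.
\end{proof}

\subsection{The algebras \texorpdfstring{$\wU(\fg,H)$ and $\wD(V,H)$}{U(g,H)
and D(V,H)}}\label{Completions}

\begin{defn}\label{Analytic}
A homomorphism $\phi$ from $U(\fg)\rtimes H$ or $\cD(V)\rtimes H$ to a Banach
algebra is \emph{analytic} if $\phi(h)=\exp\phi(\ell(h))$ for all $h$ near $1$
and, in the second case, $\phi$ is continuous on $\cO(V)$. The Hausdorff
completions of these two algebras for the seminorms $\|\phi(-)\|$, with $\phi$
analytic, are denoted by $\wU(\fg,H)$ and $\wD(V,H)$.
\end{defn}

In \cite[\S3.3, \S6.2]{Ard} these symbols denote the inverse limits of the
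algebras $\widehat{U(\cL)}_K\rtimes_NH$. There $\cL$ runs over the $H$-stable
Lie lattices in $\fg$ (over $\cR$) or in $\cT(V)$ (over an $H$-stable model
$\cA$), $N$ runs over the sufficiently small open normal subgroups of $H$, and
each $h\in N$ is identified with the exponential of its logarithm in $\cL$.

\begin{lem}\label{Same}
The two definitions agree. Moreover $\wU(\fg,H)=\varprojlim A_n$ and
$\wD(V,H)=\varprojlim\cD_n(V)$.
\end{lem}
\begin{proof}
By Lemma \ref{Taylor}, the maps to $\widehat{U(\cL)}_K\rtimes_NH$ are analytic,
and they have dense image. Conversely, let $\phi$ be analytic. Rescale $\cL$ so
that it has $\cA$-module generators $v_i$ with $\|\phi(v_i)\|\leq1$. Since
$U(\cL)$ is spanned over $\cA$ by words in the $v_i$, the map $\phi$ is bounded
on it and extends to $\widehat{U(\cL)}_K$. For small $N$ it then factors through
$\widehat{U(\cL)}_K\rtimes_NH$. So the two families of seminorms are cofinal in
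each other. The same argument, with $\xi_i$ in place of $v_i$, applies to $A_n$
and $\cD_n(V)$.
\end{proof}

Definition \ref{Analytic} involves no choices. It therefore gives continuous
maps $\wU(\fg,H)\to\wD(V,H)\to\wD(V',H)$ for $H$-stable $V'\subseteq V$, and
conjugation isomorphisms such as $\wD(V,H)\cong\wD(gV,gHg^{-1})$ for $g\in G$.

Let $B_H\to C_H$ be one of these continuous maps, and let $J\leq H$ be open.
For large $n$ we have $N_n\leq J$, so $C_{H,n}=C_{J,n}\otimes_{K[J]}K[H]$ at
level $n$, and likewise $B_H=B_J\otimes_{K[J]}K[H]$. Hence
$C_{H,n}=C_{J,n}\otimes_{B_J}B_H$. It follows that a $B_H$-module $M$ is
coadmissible if and only if it is coadmissible over $B_J$, and that
\[C_J\wotimes_{B_J}M=C_H\wotimes_{B_H}M.\]
\emph{We may therefore shrink $H$ whenever it is convenient.}

\begin{defn}\label{CoadG}
A \emph{coadmissible $\wU(\fg,G)$-module} is a Fr\'echet space on which
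$U(\fg)\rtimes G$ acts by continuous operators, such that for some (equivalently,
every) compact open $H$ the action of $U(\fg)\rtimes H$ extends to a coadmissible
$\wU(\fg,H)$-module structure with the given topology. Morphisms are continuous
$U(\fg)\rtimes G$-linear maps.
\end{defn}

This restates the definition in \cite[\S6.2]{Ard}. There $\wU(\fg,G)$ is the
algebra $\wU(\fg,H)\otimes_{K[H]}K[G]$, in which conjugation by $g$ induces the
isomorphisms $\wU(\fg,J)\cong\wU(\fg,gJg^{-1})$. On a coadmissible module over
it, each $g$ is semilinear for these isomorphisms and hence continuous.
Conversely, in Definition \ref{CoadG} the conjugation relations hold by density.

\subsection{Coadmissible equivariant \texorpdfstring{$\cD$}{D}-modules}
\label{LocDef}
For a coadmissible $\wU(\fg,G)$-module $M$ and an affinoid $V$, put
\[\Loc(M)(V):=\wD(V,H)\wotimes_{\wU(\fg,H)}M,\]
where $H$ is any compact open subgroup stabilising $V$. This is a presheaf of
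$\cD$-modules on affinoids, with continuous restriction maps. It is
$G$-equivariant through the continuous maps $a\otimes m\mapsto gag^{-1}\otimes
gm$. In the same way, a coadmissible $\wD(U,H)$-module $M$ gives an
$H$-equivariant presheaf $\Loc_U(M)$ on the affinoids in $U$. In both cases the
image of $M$ generates a dense $\cD(V)$-submodule of the sections over $V$.

\begin{prop}\label{Sheaf}
These presheaves satisfy the sheaf axiom for finite affinoid coverings. They
therefore extend uniquely to sheaves on $\bX$ and on $U$.
\end{prop}

The proof is given in \S\ref{Limit}. Let $\bX_w(\cT)$ be the set of affinoids on
which $\cT$ is free.

\begin{defn}[{\cite[\S3.6]{Ard}}]\label{CXG}
A $G$-equivariant $\cD$-module $\cM$ on $\bX$ is \emph{locally Fr\'echet} if
the spaces $\cM(V)$, for $V\in\bX_w(\cT)$, carry Fr\'echet topologies for which
the maps $g:\cM(V)\to\cM(gV)$ and the restriction maps are continuous. Morphisms
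must be continuous on these spaces. We call $\cM$ \emph{coadmissible} if $\bX$
has an admissible covering by affinoids $U\in\bX_w(\cT)$, each with a compact
open subgroup $H$ stabilising it, such that $\cM|_U$ is isomorphic to some
$\Loc_U(M_U)$ as a locally Fr\'echet $H$-equivariant $\cD$-module. These objects
form the category $\cC_{\bX/G}$.
\end{defn}

In \cite{Ard}, $H$ must also stabilise a free Lie lattice in $\cT(U)$. This is
achieved by shrinking $H$.

\begin{rmk}\label{Convention}
Continuity of the restriction maps is not listed as an axiom in \cite{Ard}. It
is automatic inside a member of the covering, and it holds for every object
isomorphic to a localisation, so it is forced by the statement of the theorem.
It has to be read into the definition, because nothing else ties the topology
over a large affinoid to the local data. For trivial $G$, one could otherwise
replace that topology by any other Fr\'echet topology.
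\end{rmk}

\section{Localisation at a fixed level}

In this section $Y$ is either an affinoid or $\bX$.

\subsection{Standard coverings}

\begin{defn}\label{Std}
If $Y$ is affinoid, let $\sL=\cO$ and let $s_0,\dots,s_r\in\cO(Y)$ have no
common zero. If $Y=\bX$, let $\sL$ be a line bundle on $\X$, with sections
$s_0,\dots,s_r$ that define a closed embedding into $\mathbb P^r$. The
associated \emph{standard covering} of $Y$ consists of the affinoids
\[V_i=\{v\in Y:\ |s_j(v)|\leq|s_i(v)|\text{ for all }j\}.\]
\end{defn}

\begin{lem}\label{Refine}
Every admissible covering of $Y$ is refined by a standard covering.
\end{lem}
\begin{proof}
For affinoid $Y$ this is \cite[Lemma 8.2.2/2]{BGR}. Otherwise, embed $\X$ in a
projective space with coordinates $w_0,\dots,w_e$, giving a standard covering
$\{X_a\}$. On each $X_a$, refine the given covering by the standard covering
attached to some functions $f_{aj}$. Choose $c\in K^\times$ with
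$|c|<\max_j|f_{aj}|$ everywhere on $X_a$, for all $a$. Changing the $f_{aj}$ by
less than $|c|$ does not change the covering. So we may assume
$f_{aj}=F_{aj}/w_a^k$, where the $F_{aj}$ are forms of a common degree $k\geq1$.

The family $\Sigma_a=\{F_{aj}\}_j\cup\{cw_b^k\}_b$ has no common zero on $\X$,
and on $X_a$ its maximum is attained only by the $F_{aj}$. Take for the $s_i$
all products $w_aF_0\cdots F_e$ with $F_b\in\Sigma_b$. They define a closed
embedding, since the $w_a$ do. Such a product is maximal at a point only if each
factor is maximal in its own family. So the corresponding $V_i$ is empty, or
lies in a member of the chosen covering of $X_a$.
\end{proof}

Fix a standard covering. The letters $I\subseteq J$ will denote non-empty
subsets of $\{0,\dots,r\}$, and we write $ij$ for $\{i,j\}$ and so on. Put
$f_{ij}=s_i/s_j$. If $Y$ is affinoid, fix a surjection $K\langle
z_1,\dots,z_m\rangle\to\cO(Y)$; if $Y=\bX$, take $m=0$. The $z_l$, together with
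the $f_{ij}$ for $j\in I$ and all $i$, topologically generate an affine formal
model $\cA_I$ in $\cO(V_I)$.

For $I\subseteq J$, pick $j\in I$ and put $f=\prod_{i\in J\setminus I}f_{ij}$.
Then $\cO(V_J)=\cO(V_I)\langle t\rangle/(1-tf)$, and $\cA_J$ is the image of
$\cA_I\langle t\rangle$. Since $1-tf$ is not a zero-divisor modulo $p$, the ring
$\cA_I\langle t\rangle/(1-tf)$ is torsion-free, so it equals $\cA_J$. Thus
\begin{equation}\label{Aloc}
\cA_J/p^a=(\cA_I/p^a)[1/f]\qquad\text{for all }a\geq1.
\end{equation}

Given rings $C_I$ with transitive maps $C_I\to C_J$, a \emph{coherent
$C$-module} $\cM$ is a family of finitely generated $C_I$-modules $M_I$ with
transitive isomorphisms $C_J\otimes_{C_I}M_I\cong M_J$. We write $H^q(\cM)$ for
the cohomology of its alternating \v Cech complex, and $\Gamma=H^0$. When the
$C_I$ receive compatible maps from $\cO(V_I)$, the twist $\cM(k)$ is the family
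of $\cO(V_I)$-modules
\[\sL^k(V_I)\otimes_{\cO(V_I)}M_I=s_i^k\otimes M_I\qquad(i\in I).\]

\subsection{Serre's theorem}

\begin{setup}\label{Fam}
The $\Lambda_I\supseteq\cA_I$ are $\cR$-algebras that are commutative modulo $p$.
They have transitive maps $\Lambda_I\to\Lambda_J$ extending $\cA_I\to\cA_J$, and
elements $\xi_1,\dots,\xi_d$ preserved by these maps, such that
$\Lambda_I=\cA_I\langle\xi_1,\dots,\xi_d\rangle$ as a left $\cA_I$-module.
\end{setup}

Each $\Lambda_I$ then satisfies Hypothesis \ref{AC}. We will use two examples:
the completed smash products $\cA_I\hotimes U(\fg_n)$ of \S\ref{Levels}, and the
completed \emph{tensor} products of the algebras $\cA_I$ and
$U(\fg_n)^{\mathrm{op}}$.

\begin{lem}\label{Flat}
Let $M$ be a finitely generated $\Lambda_{I,K}$-module with a lattice $F$. Then
$F|_J:=\Lambda_J\otimes_{\Lambda_I}F$ is a lattice in
$M|_J:=\Lambda_{J,K}\otimes_{\Lambda_{I,K}}M$, and
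\[F|_J/p=(F/p)[1/f],\qquad M|_J\big/F|_J=(M/F)[1/f].\]
Moreover $\Lambda_{J,K}$ is a flat right $\Lambda_{I,K}$-module, so coherent
$\Lambda_K$-modules form an abelian category, with kernels and cokernels
computed termwise.
\end{lem}
\begin{proof}
By \eqref{Aloc}, $\Lambda_J/p^a=(\Lambda_I/p^a)[1/f]$ as right
$\Lambda_I$-modules, where $f$ acts on the left. Hence
$\Lambda_J\otimes_{\Lambda_I}T=T[1/f]$ for every $p$-power torsion module $T$.

By Proposition \ref{Noeth}(a), $F$ has a resolution $F_\bullet$ by free modules
of finite rank. Modulo $p$, the complex $\Lambda_J\otimes F_\bullet$ is
$(F_\bullet/p)[1/f]$, which is a resolution of $(F/p)[1/f]$. By Lemma
\ref{Lift}, $\Tor_1^{\Lambda_I}(\Lambda_J,F)=0$ and $F|_J$ is torsion-free. All
the claims follow.
\end{proof}

\begin{thm}\label{Serre}
Assume Hypothesis \ref{Fam}, and let $\cM$ be a coherent $\Lambda_K$-module. For
all large $k$:
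\be
\item $H^q(\cM(k))=0$ for all $q>0$;
\item there are finitely many $u_l\in\Gamma(\cM(k))$ such that the $s_i^{-k}u_l$
generate $M_I$ whenever $i\in I$.
\ee
\end{thm}
\begin{proof}
\emph{Step 1: compatible lattices.} Choose any lattices $F_j^0\subset M_j$, and
choose $a$ such that $p^aF_j^0|_I\subseteq F_l^0|_I$ whenever $j,l\in I$. We
claim that for each $m\in M_i$ there are $k\geq0$ and elements $m_j\in M_j$,
with $m_i=m$, such that
\begin{equation}\label{Approx}
m_j-f_{lj}^km_l\in F_l^0|_{jl}\qquad\text{for all }j,l.
\end{equation}
By Lemma \ref{Flat} we can find $k$ and $m_j$, with $m_i=m$, such that
$m_j-f_{ij}^km\in p^aF^0_j|_{ij}$ for all $j$. Over $V_{ijl}$ we then have
\[m_j-f_{lj}^km_l=(m_j-f_{ij}^km)-f_{lj}^k(m_l-f_{il}^km)\in F_l^0|_{ijl}.\]
By Lemma \ref{Flat} again, there is an $e$ such that
$f_{ij}^e(m_j-f_{lj}^km_l)\in F_l^0|_{jl}$ for all $j,l$. Replacing $m_j$ by
$f_{ij}^em_j$ and $k$ by $k+e$ proves the claim.

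Apply this for every $i$, with $m$ running over a finite generating set of
$F_i^0$. Let $F_j$ be the $\Lambda_j$-span of all the resulting $m_j$. Then
$F_j\supseteq F_j^0$, so \eqref{Approx} gives $F_j|_{jl}\subseteq F_l|_{jl}$, and
equality holds by symmetry. Thus $F_I:=F_i|_I$ does not depend on $i\in I$.

\emph{Step 2: reduction modulo $p$.} Let $P=\oR[z_1,\dots,z_m,\xi_1,\dots,\xi_d]$.
The rings $\Lambda_I/p$ are compatible quotients of the coordinate rings of the
usual affine charts of $\mathbb P^r_P$ and their intersections. By Lemma
\ref{Flat}, the $F_I/p$ define a sheaf $\cF$ on $\mathbb P^r_P$ which is
quasi-coherent, of finite type, and flat over $\oR$.

Let $\cG$ be any sheaf with these three properties. For large $k$, $\cG(k)$ is
generated by finitely many global sections \cite[II, 2.7.9]{EGA}. So there is an
exact sequence $0\to\cG'\to\cO(-e)^b\to\cG\to0$, and $\cG'$ has the same three
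properties by Lemma \ref{Groebner}. For $q>0$ and $k\geq e$ we have
$H^q(\cO(k-e))=0$ \cite[III, 2.1.12]{EGA}, so $H^q(\cG(k))$ embeds in
$H^{q+1}(\cG'(k))$. Cohomology vanishes in degrees above $r$. Descending
induction on $q$ now gives $H^q(\cG(k))=0$ for $q>0$ and large $k$.

\emph{Step 3: lifting.} The modules $s_i^k\otimes F_I$ form a \v Cech complex $C$
of complete torsion-free $\cR$-modules. The complex $C/p$ computes the
cohomology of $\cF(k)$, and $C_K$ computes that of $\cM(k)$. For large $k$, Step
2 and Lemma \ref{Lift} give (a), and show that a finite set of generating
sections of $\cF(k)$ lifts to $H^0(C)$. The lifts satisfy (b) by Nakayama's
lemma.
\end{proof}

\subsection{Removing the twist}
We now bring in the algebraic localisation theorem. It is usually stated over an
algebraically closed field, and descends to $K$ by faithfully flat base change.

\begin{thm}[Beilinson-Bernstein \cite{BB}]\label{BB}
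We have $\Gamma(\X,\cD)=U(\fg)/\fm_0U(\fg)$. Every $\cO$-quasi-coherent
$\cD$-module on $\X$ is generated by its global sections and has no higher
cohomology.
\end{thm}

Let $H$ stabilise each $V_i$. Take $n$ large enough for \S\ref{Levels} to apply
to every $\cA_I$, and to $Y$ if it is affinoid. Put
\[B_n:=\cD_n(Y)\ \text{ if $Y$ is affinoid},\qquad
B_n:=A_n/\fm_0A_n\ \text{ if }Y=\bX.\]

\begin{thm}\label{Level}
The functor $M\mapsto(\cD_n(V_I)\otimes_{B_n}M)_I$ is an equivalence from
finitely generated $B_n$-modules to coherent $\cD_n$-modules, with quasi-inverse
$\Gamma$.
\end{thm}
\begin{proof}
Since $E_n(V_I)$ is free over $S_n(V_I)$ on $H/N_n$ and
$\fb(V_J)=\cO(V_J)\fb(V_I)$, we have
$\cD_n(V_J)=S_n(V_J)\otimes_{S_n(V_I)}\cD_n(V_I)$. So coherent $\cD_n$-modules
are coherent $S_n$-modules. They form an abelian category, and Theorem
\ref{Serre} applies to them. It suffices to prove that
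\begin{enumerate}[(i)]
\item $\Gamma$ is exact on coherent $\cD_n$-modules;
\item each of them is generated by finitely many global sections;
\item the natural map $\iota:B_n\to\Gamma(\cD_n)$ is bijective.
\end{enumerate}
Indeed, every object on either side then has a presentation by free modules of
finite rank. Both functors are right exact, and the unit and counit are
bijective on free modules.

We will use the following observation. As $A_n$ has a countable orthonormal
basis, the functor $-\hotimes A_n$ sends a Banach space to its space of null
sequences, and so commutes with kernels. Hence for a vector bundle $\cF$ on $Y$,
\begin{equation}\label{Null}
\Gamma(\cF\hotimes A_n)=\cF(Y)\hotimes A_n.
\end{equation}

\emph{The affinoid case.} Here $\cM(k)=\cM$. So by Theorem \ref{Serre}, $\Gamma$
is exact on all coherent $S_n$-modules, and (i) and (ii) hold. Generators of
$\fb(Y)$ give a presentation $E_n^a\to E_n\to\cD_n\to0$, and
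$\Gamma(E_n)=E_n(Y)$ by \eqref{Null}. This gives (iii).

\emph{The case $Y=\bX$.} Let $k\geq0$. A global section $Q$ of the algebraic
$\cD$-module $\cD\otimes_\cO\sL^{-k}$ defines a map
$Q:\Gamma(\cM(k))\to\Gamma(\cM)$, naturally in $\cM$. Namely, where $s_i\neq0$ we
write $Q=Q^{(i)}\otimes s_i^{-k}$ and send $s_i^k\otimes m$ to $Q^{(i)}m$. Each
$t\in\Gamma(\X,\sL^k)$ gives a $\cD$-linear map $\cD\otimes\sL^{-k}\to\cD$,
$Q\mapsto Qt$. If the $t_j$ form a basis of $\Gamma(\X,\sL^k)$, the sum of these
maps is surjective. By Theorem \ref{BB} it is surjective on global sections, so
there are $Q_j\in\Gamma(\X,\cD\otimes\sL^{-k})$ with
\begin{equation}\label{Unity}
\sum_jQ_jt_j=1.
\end{equation}

(i) Let $\cM\to\cM''$ be surjective and let $u\in\Gamma(\cM'')$. For large $k$,
Theorem \ref{Serre}(a) for the kernel lets us lift each $t_j\otimes u$ to some
$u_j\in\Gamma(\cM(k))$. Then $\sum Q_j(u_j)$ lifts $u$, by \eqref{Unity}.

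(ii) Take $k$ and the $u_l$ from Theorem \ref{Serre}(b). By Theorem \ref{BB},
finitely many global sections $R_q$ generate $\cD\otimes\sL^{-k}$. On the affine
open set $s_i\neq0$ we can therefore write $1\otimes s_i^{-k}=\sum c_qR_q$ with
differential operators $c_q$. Then $s_i^{-k}u_l=\sum c_qR_q(u_l)$, so the global
sections $R_q(u_l)$ generate $\cM$.

(iii) Multiplication in $E_n$ gives an exact sequence
\[\fb\hotimes A_n\xrightarrow{\ \mu\ }\cO\hotimes A_n\longrightarrow\cD_n
\longrightarrow0.\]
Its maps commute with left multiplication by $\cO$ and with right multiplication
by $U_n$. So it is a sequence of coherent modules over the tensor product algebra
$\cO\hotimes U_n^{\mathrm{op}}$, the second example of Hypothesis \ref{Fam}.
Apply Theorem \ref{Serre}(a) to the kernel and the image of $\mu$. Algebraic and
analytic sections of a vector bundle on $\X$ agree \cite{Kop} and form a
finite-dimensional space. So by \eqref{Null}, for large $k$ the sequence
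\begin{equation}\label{Pres}
\Gamma(\X,\sL^k\otimes\fb)\otimes_KA_n\to\Gamma(\X,\sL^k)\otimes_KA_n\to
\Gamma(\cD_n(k))\to0
\end{equation}
is exact.

For $t\in\Gamma(\X,\sL^k)$, the operator $Q_jt$ lies in
$\Gamma(\X,\cD)=U(\fg)/\fm_0U(\fg)$, and this ring maps to $B_n$. Define right
$A_n$-linear maps
\[\psi_j:\Gamma(\X,\sL^k)\otimes_KA_n\to B_n,\qquad t\otimes a\mapsto(Q_jt)a.\]
On $\Gamma(\X,\sL^k)\otimes U(\fg)$, the map $\psi_j$ factors through
$\Gamma(\X,\sL^k\otimes\cD)$. Hence it kills
$\Gamma(\X,\sL^k\otimes\fb)\subseteq\Gamma(\X,\sL^k)\otimes\fg$. By \eqref{Pres}
it descends to a map $\psi_j:\Gamma(\cD_n(k))\to B_n$, and $\iota\psi_j=Q_j$. Put
$\psi(u)=\sum_j\psi_j(t_j\otimes u)$ for $u\in\Gamma(\cD_n)$. Then \eqref{Unity}
gives $\iota\psi(u)=\sum Q_j(t_j\otimes u)=u$ and
$\psi\iota(a)=\sum(Q_jt_j)a=a$. So $\iota$ is bijective.
\end{proof}

\section{The equivariant localisation theorem}

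\subsection{Passage to the limit}\label{Limit}

\begin{proof}[Proof of Theorem \ref{Descent}]
By \S\ref{Coad} and Lemma \ref{Same}, an object of $\cC(Y,H)$ is the same as a
tower of finitely generated $B_n$-modules $M_n$, for large $n$, with
$B_n\otimes_{B_{n+1}}M_{n+1}=M_n$. Likewise, a family $(M_I)$ as in the statement
is the same as a tower of coherent $\cD_n$-modules $\cM_n$ with
$\cD_n\otimes_{\cD_{n+1}}\cM_{n+1}=\cM_n$. The equivalences
$\cD_n\otimes_{B_n}-$ of Theorem \ref{Level} commute with base change from level
$n+1$ to level $n$. They therefore give an equivalence between the two
categories of towers.

The quasi-inverse sends $(M_I)$ to $\varprojlim\Gamma(\cM_n)=\check H^0((M_I))$.
This Fr\'echet space maps continuously and bijectively onto a closed subspace of
$\prod M_i$. By the open mapping theorem it has the induced topology.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Sheaf}]
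Let $\cP$ be one of the presheaves. Take a standard covering $\{V_i\}$ of an
affinoid $Y$, and shrink $H$ so that it stabilises each $V_i$. By transitivity,
$\cP(V_I)=\wD(V_I,H)\wotimes_{\wD(Y,H)}\cP(Y)$. So the sheaf axiom holds for this
covering by Theorem \ref{Descent}.

Any finite affinoid covering $\{W_j\}$ of $Y$ has a standard refinement
$\{V_i\}$, so $\cP$ is separated. Compatible sections over the $W_j$ restrict to
the $V_i$ and glue to a section over $Y$. By separatedness, this section has the
given restriction to each $W_j$.
\end{proof}

\subsection{The theorem for \texorpdfstring{$\wU(\fg,G)$}{U(g,G)}}

\begin{thm}\label{General}
The functor $\Loc$ is an equivalence from the category of coadmissible
$\wU(\fg,G)$-modules killed by $\fm_0$ to $\cC_{\bX/G}$, with quasi-inverse
$\Gamma(\bX,-)$.
\end{thm}
\begin{proof}
Let $M$ be such a module. By transitivity, $\Loc(M)|_U=\Loc_U(\Loc(M)(U))$ for
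every affinoid $U$, so $\Loc(M)\in\cC_{\bX/G}$. The natural $G$-equivariant map
$M\to\Loc(M)(\bX)$ is a $\wU(\fg,H)$-linear isomorphism, by Theorem
\ref{Descent} for any standard covering of $\bX$ and small $H$.

Now let $\cM\in\cC_{\bX/G}$. By Lemma \ref{Refine}, some standard covering
$\{V_i\}$ of $\bX$ refines the covering in Definition \ref{CXG}. For every
$V\in\bX_w(\cT)$, the sheaf axiom and the open mapping theorem show that
\begin{equation}\label{Closed}
\cM(V)\longrightarrow\prod_i\cM(V\cap V_i)\quad\text{is a closed embedding.}
\end{equation}
For small enough $H$, each $\cM(V_I)$ is a coadmissible $\wD(V_I,H)$-module. This
structure is determined by the topology and the action of $\cD(V_I)\rtimes H$, so
it does not depend on the chart $U\supseteq V_I$ used to obtain it. By
transitivity, these modules are compatible with completed base change. By Theorem
\ref{Descent}, $M:=\cM(\bX)$ is a coadmissible $\wU(\fg,H)$-module killed by
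$\fm_0$. Its topology is induced from $\prod\cM(V_i)$, and
\[\wD(V_i,H)\wotimes_{\wU(\fg,H)}M\cong\cM(V_i).\]

By \eqref{Closed}, the restriction map $M\to\cM(V)$ is continuous for every
$V\in\bX_w(\cT)$. So the topology of $M$ is the coarsest one making all these
maps continuous. Consequently $G$ acts on $M$ by continuous operators, and
morphisms in $\cC_{\bX/G}$ are continuous on global sections. Thus
$\Gamma(\bX,-)$ is a functor to coadmissible $\wU(\fg,G)$-modules killed by
$\fm_0$.

For each affinoid $V$ contained in some $V_i$, transitivity now gives a
topological isomorphism $\theta_V:\Loc(M)(V)\to\cM(V)$ with the following
property:
\begin{equation}\label{Char}
\theta_V\text{ is continuous and $\cD(V)$-linear, and }\theta_V(1\otimes
m)=m|_V\text{ for }m\in M.
\end{equation}
By density, at most one map has this property. So the $\theta_V$ commute with
restriction, and glue to an isomorphism of $\cD$-modules $\theta:\Loc(M)\to\cM$.
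Applying \eqref{Closed} to both sheaves, we see that $\theta_V$ is a
homeomorphism satisfying \eqref{Char} for every $V\in\bX_w(\cT)$. For $g\in G$,
the map $g^{-1}\theta_{gV}\,g$ also satisfies \eqref{Char}, so $\theta$ is
$G$-equivariant. The same density argument shows that $\theta$ is natural in
$\cM$.
\end{proof}

\subsection{Distribution algebras}\label{Dist}
Let $\G$ and $G$ now be as in Theorem \ref{Main}. We apply the above to $\G_K$
and the inclusion $\sigma:G\to\G(K)$. Then $\fg=K\otimes_L\Lie(G)$, and $\ell$ is
the logarithm of the locally $L$-analytic group $G$.

By \cite[Theorem 6.3]{ST03}, taking strong duals is an anti-equivalence from
admissible locally analytic representations of $G$ to coadmissible
$D(G,K)$-modules. As in \cite{Ard}, this duality fixes the meaning of the first
category in Theorem \ref{Main} for coefficient fields more general than those of
\cite{ST03}.

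For compact open $H$, we use three standard properties of
$D(H,K)=K\hotimes_LD(H,L)$. It is a countable inverse limit of Banach algebras
\cite[Theorem 5.1]{ST03}. The group ring $K[H]$ is dense in it \cite[Lemma
3.1]{ST02}. Finally, for any Banach space $B$, restriction to $H$ identifies the
continuous linear maps $D(H,K)\to B$ with the locally $L$-analytic functions
$H\to B$ \cite[Theorem 2.2]{ST02}. Each property follows from the case $K=L$ by
extension of scalars.

\begin{prop}\label{DHK}
The natural map $U(\fg)\rtimes H\to D(H,K)$ extends to an isomorphism of
Fr\'echet algebras $\wU(\fg,H)\cong D(H,K)$.
\end{prop}
\begin{proof}
The map has dense image. So it is enough to show that a homomorphism $\phi$ from
$U(\fg)\rtimes H$ to a Banach algebra $B$ is analytic if and only if it is
induced by a continuous homomorphism $\psi:D(H,K)\to B$.

Given $\psi$, its restriction $H\to B^\times$ is a locally $L$-analytic
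homomorphism, whose derivative is the restriction of $\psi$ to $\Lie(G)$. Hence
$\psi(h)=\exp\psi(\ell(h))$ near $1$.

Conversely, if $\phi$ is analytic then $\phi|_H$ is locally $L$-analytic. It
therefore extends to a continuous linear map $\psi:D(H,K)\to B$, which is
multiplicative by density. On $\Lie(G)$, both $\psi$ and $\phi$ equal the
derivative of $\phi|_H$ at $1$. So $\psi$ induces $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
We have $D(G,K)=D(H,K)\otimes_{K[H]}K[G]$, and a $D(G,K)$-module is coadmissible
when it is coadmissible over $D(H,K)$. By Proposition \ref{DHK} and the
discussion after Definition \ref{CoadG}, coadmissible $D(G,K)$-modules are the
same as coadmissible $\wU(\fg,G)$-modules. The antipode of $U(\fg)$ preserves
$\fm_0$, so a representation has trivial infinitesimal central character exactly
when $\fm_0$ kills its dual. Now apply Theorem \ref{General}.
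\end{proof}

\end{document}
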